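# Gaussian bounds for kinetic diffusions from one scalar differential inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Gaussian bounds of Konakov, Menozzi and Molchanov for a kinetic diffusion, using only Itô's formula and the scalar Gronwall lemma. The argument constructs the density and gives the lower bound globally. We also treat their companion local limit theorem. Its stated rate $h^{1/2}$ fails under its stated hypotheses, and the sharp rate is $h^{1/2}\log(1/h)$.

## 1. Introduction

Let $Z=(X,Y)\in\mathbb R^d\times\mathbb R^d$ solve
$$dX_s=b(Z_s)\,ds+\sigma(Z_s)\,dW_s,\qquad dY_s=X_s\,ds,\qquad Z_0=z=(x,y).$$
The coefficients are bounded and Lipschitz, and $a=\sigma\sigma^\top$ satisfies $\lambda I\le a\le\Lambda I$ with $\lambda>0$. For $\zeta=(x',y')$ put
$$D_t(z,\zeta)=\frac{|x'-x|^2}{4t}+\frac{3|y'-y-\frac t2(x+x')|^2}{t^3},\qquad 
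\hat p_c(t,z,\zeta)=\Big(\frac{c\sqrt3}{2\pi t^2}\Big)^de^{-cD_t(z,\zeta)}.$$
The kernel $\hat p_c$ is Kolmogorov's transition density for $b=0$ and $a=(2/c)I$, so it has the semigroup property.

**Theorem 1.** *For $t>0$, $Z_t$ has a density $p(t,z,\zeta)$, jointly continuous in its arguments. There is $c=c(d,\lambda,\Lambda)>0$ such that for every $T>0$,*
$$C^{-1}\hat p_{1/c}(t,z,\zeta)\le p(t,z,\zeta)\le C\hat p_c(t,z,\zeta)\qquad(0<t\le T,\ z,\zeta\in\mathbb R^{2d}).$$
*Here $C$ depends only on $T,d,\lambda,\Lambda,\|b\|_\infty$ and the Lipschitz constant of $a$.*

This contains the main theorem of [KMM], their Theorem 2.1, whose lower bound is restricted to bounded $D_t$ and small $t$.

### Previous results

The parametrix construction for these equations goes back to Weber [W]. The proof in [KMM] takes existence and regularity of the density from the work of Hörmander and Cattiaux. It then derives a Duhamel formula and sums a series of space-time convolutions.

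Global lower bounds are also known:

- Polidoro [P] and Di Francesco and Polidoro [DP] use Harnack inequalities.
- Delarue and Menozzi [DM] use stochastic control and the parametrix.
- Lemaire and Menozzi [LM] use the parametrix and chaining, for the Euler scheme.
- Chaudru de Raynal, Menozzi, Pesce and Zhang [CMPZ] allow much rougher, unbounded drifts. They use mollification, a truncated parametrix series and stochastic control.

For the equation above, the simplest previous route I know is to justify Duhamel's formula, iterate it, and then chain the near-diagonal lower bound.

### What is new

The bounds in Theorem 1 are known, and the contribution is their proof. We fix both endpoints and follow the expectation $u(s)$ of a frozen Gaussian kernel. The pointwise inequality (7) bounds $|u'|$ by an integrable multiple of $u$ itself, plus a negligible term. This scalar inequality replaces the integral equation for the density. No prior existence or regularity theorem, convolution estimate, series or chaining is needed, and the Markov property is never used. **Section 2 is the entire proof.**

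The frozen kernel is that of [KMM], without its drift. Its use as an approximate identity is standard; see [BP] and [M]. The estimates (4) and (5) are versions of classical Gaussian barriers.

Sections 3 and 4 concern the local limit theorem [KMM, Theorem 4.1]. We prove it with an extra logarithm and show that the logarithm cannot be removed. These sections are not needed for Theorem 1.

## 2. Proof of Theorem 1

### Notation

Set
$$\Theta_\tau(x,y)=(x,y+\tau x),\qquad \delta_\tau(x,y)=(\tau^{1/2}x,\tau^{3/2}y),\qquad B_\tau=\begin{pmatrix}I\\ \tau I\end{pmatrix}.$$
Let $\varphi_V$ denote the centred Gaussian density with covariance $V$. Fix $t\le T$, $z$ and $\zeta$. For $0\le s<t$ write $\tau=t-s$, and define
$$A_\tau=a(\Theta_{-\tau}\zeta),\qquad \Sigma_\tau=\int_0^\tau B_rA_rB_r^\top dr,\qquad G_\tau(w,\zeta)=\varphi_{\Sigma_\tau}(\zeta-\Theta_\tau w),$$
$$M_s=\Theta_\tau Z_s-\zeta,\quad Q_s=\langle\Sigma_\tau^{-1}M_s,M_s\rangle,\quad v=B_\tau^\top\Sigma_\tau^{-1}M_s,\quad \Gamma=B_\tau^\top\Sigma_\tau^{-1}B_\tau .$$

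We have $\Sigma_\tau=\delta_\tau V_\tau\delta_\tau$ with $V_\tau=\int_0^1B_rA_{r\tau}B_r^\top dr$. The matrix $V_\tau$ lies between $\lambda V^\circ$ and $\Lambda V^\circ$, where
$$V^\circ=\begin{pmatrix}I&I/2\\ I/2&I/3\end{pmatrix},\qquad \langle (V^\circ)^{-1}m,m\rangle=|m_1|^2+12|m_2-m_1/2|^2 .$$
Hence $n_\tau:=(2\pi)^{-d}(\det\Sigma_\tau)^{-1/2}$ is comparable to $\tau^{-2d}$, and
$$\frac{4D_t(z,\zeta)}\Lambda\le Q_0\le\frac{4D_t(z,\zeta)}\lambda,\qquad 0\le\Gamma\le\frac{4I}{\lambda\tau},\qquad |v|^2\le\frac{4Q_s}{\lambda\tau}.\tag{1}$$
The last bound follows from the one on $\Gamma$ by Cauchy–Schwarz. Since $\|\Sigma_\tau\|\le C\tau$, we also have
$$|a(Z_s)-A_\tau|\le C|\Theta_{-\tau}M_s|\le C(\tau Q_s)^{1/2}.\tag{2}$$

### Step 1. Itô's formula

Abbreviate $a=a(Z_s)$, $b=b(Z_s)$ and $A=A_\tau$. Since $dM_s=B_\tau\,dX_s$ and $\frac d{ds}\Sigma_\tau^{-1}=\Sigma_\tau^{-1}B_\tau AB_\tau^\top\Sigma_\tau^{-1}$,
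$$dQ_s=\big(\langle Av,v\rangle+2\langle b,v\rangle+\operatorname{tr}(a\Gamma)\big)ds+2\langle v,\sigma\,dW_s\rangle .$$
For $\theta>0$ let $F_\theta(s)=\mathbb E e^{-\theta Q_s}$. By (1), the integrands in Itô's formula for $e^{-\theta Q}$ are bounded on compact subintervals of $[0,t)$. Thus
$$F_\theta'(s)=\theta\,\mathbb E\Big[e^{-\theta Q_s}\big(\langle(2\theta a-A)v,v\rangle-2\langle b,v\rangle-\operatorname{tr}(a\Gamma)\big)\Big].\tag{3}$$

Put $K=\Lambda/\lambda$, $\kappa=1/(4K)$ and $k=4dK^2$.

For $\theta=\kappa$, the inner parenthesis in (3) is at most $-\frac\lambda2|v|^2+2|b||v|\le C$. Therefore
$$F_\kappa(s)\le Ce^{-\kappa Q_0}.\tag{4}$$
For $\theta=K$, it is at least $\Lambda|v|^2-2|b||v|-4dK/\tau$. So $F_K'\ge-(C+k/\tau)F_K$, and
$$F_K(s)\ge C^{-1}(\tau/t)^ke^{-KQ_0}.\tag{5}$$

### Step 2. The scalar inequality

Let $u(s)=\mathbb E\,G_\tau(Z_s,\zeta)=n_\tau F_{1/2}(s)$. As $\frac d{ds}\log n_\tau=\frac12\operatorname{tr}(A\Gamma)$, formula (3) gives
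$$u'(s)=\tfrac12n_\tau\,\mathbb E\Big[e^{-Q_s/2}\big(\langle(a-A)v,v\rangle-\operatorname{tr}((a-A)\Gamma)-2\langle b,v\rangle\big)\Big].$$
By (1) and (2),
$$|u'(s)|\le C\,\mathbb E\big[\tau^{-2d-1/2}(1+Q_s)^{3/2}e^{-Q_s/2}\big].\tag{6}$$

For all $\tau>0$ and $Q\ge0$,
$$\tau^{-2d-1/2}(1+Q)^{3/2}e^{-Q/2}\le\tau^{-2d-3/4}e^{-Q/2}+C\tau^ke^{-Q/4}.\tag{7}$$
Indeed, the first term suffices if $(1+Q)^{3/2}\le\tau^{-1/4}$. Otherwise $\tau^{-1}<(1+Q)^6$. Then $\tau^{-k-2d-1/2}(1+Q)^{3/2}$ is bounded by a fixed power of $1+Q$, hence by $Ce^{Q/4}$.

Since $\kappa\le1/4$, inequalities (6), (7) and (4) yield
$$\boxed{\ |u'(s)|\le C\tau^{-3/4}u(s)+C\tau^ke^{-\kappa Q_0}.\ }\tag{8}$$

### Step 3. Both bounds

The function $\tau^{-3/4}$ is integrable, and $u(0)\le Ct^{-2d}e^{-Q_0/2}$. Gronwall's lemma gives
$$u(s)\le Ct^{-2d}e^{-\kappa Q_0}.$$
Inserting this in (8) shows that $p(t,z,\zeta):=\lim_{s\uparrow t}u(s)$ exists, with
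$$0\le p\le Ct^{-2d}e^{-\kappa Q_0},\qquad |p-u(t-\tau)|\le Ct^{-2d}\tau^{1/4}.\tag{9}$$

Inequality (8) also gives $u'\ge-C\tau^{-3/4}u-C\tau^k$. Integrating from $s$ to $t$, with a bounded integrating factor, we get $u(s)\le C(p+\tau^{k+1})$. On the other hand, $u(s)\ge C^{-1}t^{-2d}F_K(s)$. By (5), there is therefore $C_1\ge1$ such that, for every $r=\tau/t\in(0,1]$,
$$r^ke^{-KQ_0}\le C_1\big(t^{2d}p+r^{k+1}\big).$$
Choose $r=e^{-KQ_0}/(2C_1)$. Then
$$p\ge t^{-2d}r^{k+1}=C^{-1}t^{-2d}e^{-(k+1)KQ_0}.\tag{10}$$
By (1), the estimates (9) and (10) are the bounds of Theorem 1.

### Step 4. The limit is the density

Let $f$ be continuous with compact support. The substitution $\zeta=\Theta_\tau Z_{t-\tau}+\delta_\tau m$ gives
$$\int f(\zeta)\,\mathbb E\,G_\tau(Z_{t-\tau},\zeta)\,d\zeta=\mathbb E\int f(\zeta)\,\varphi_{V_\tau(\zeta)}(m)\,dm .$$
Let $\tau\to0$. The left side tends to $\int fp\,d\zeta$ by (9). On the right, $\zeta\to Z_t$ and $V_\tau(\zeta)\to\int_0^1B_ra(Z_t)B_r^\top dr$, which does not depend on $m$. The integrand is dominated by $C\|f\|_\infty e^{-|m|^2/C}$, so the right side tends to $\mathbb Ef(Z_t)$. Thus $p$ is the density of $Z_t$.

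Finally, $Z_s$ is continuous in probability in $(s,z)$, because the coefficients are Lipschitz. For fixed $\tau$ the function $G_\tau$ is bounded and continuous, so $u(t-\tau)$ is continuous in $(t,z,\zeta)$. By (9), so is $p$. ∎

**Remark.** Suppose that $a$ is only $\alpha$-Hölder and that the drift is any bounded progressively measurable process. Then (6) holds with $\tau^{\alpha/2-1}$ in place of $\tau^{-1/2}$. Splitting at $(1+Q)^{3/2}=\tau^{-\alpha/4}$ in (7) gives the same bounds for every weak solution.

## 3. The local limit theorem

As in [KMM], take $\sigma$ symmetric positive definite, let $h=T/N$, and consider the chain
$$Z^h_{i+1}=\Theta_hZ^h_i+\delta_h\big(\sqrt h\,\bar b(Z_i^h)+\sigma(Z^h_i)\vartheta_{i+1}\big),\qquad \bar b=\big(b,\tfrac12(1+\tfrac1n)b\big).$$
Here $n\ge2$ is fixed, and $\sigma$ acts on both components. The $\vartheta_i$ are independent copies of a centred vector $\vartheta=(\eta,\eta')$ with $\operatorname{Cov}\eta=I$. We assume that its density satisfies, for an integer $S'\ge1$,
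$$|\partial^\alpha q(\xi)|\le C(1+|\xi|)^{-S-2d-1}\quad(|\alpha|\le4),\qquad S=4dS'+4.\tag{11}$$
Assumption (A2) of [KMM] allows a more general majorant, but (11) is the one their proof uses (their Appendix B). Constants may now also depend on $q$, $S'$ and the Lipschitz constants of $b,\sigma$.

Let $p_j^h$ be the $j$-step density of the chain, and let $p_j=p(jh,\cdot,\cdot)$. Theorem 4.1 of [KMM] asserts that $|p^h_N-p_N|\le C\sqrt h\,\mathcal W$, where, up to constant factors,
$$\mathcal W(z,\zeta)=(1+|x|+|x'|)\sup_{T\le t\le2T}\hat p_c(t,z,\zeta)+(1+D_T(z,\zeta))^{1-S'}.$$
Write $\ell=1+\log N$.

**Theorem 2.** *Under these assumptions there are $c,C>0$ such that*
$$|p_N^h-p_N|(z,\zeta)\le C\ell\Big[\sqrt h\,(1+D_T(z,\zeta))^{-2dS'}+h(1+|x|)\,\hat p_c(T,z,\zeta)\Big].$$
*In particular, $|p_N^h-p_N|\le C\ell\sqrt h\,\mathcal W$.*

We use the discrete Duhamel formula of [KM] and [KMM]. We apply it to the sampled diffusion as well as to the chain, so that one Taylor expansion serves for both.

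### Step 1. Convolutions

Let $\rho_t(z,\zeta)=|\delta_t^{-1}(\zeta-\Theta_tz)|$, so that $\rho_t^2$ is comparable to $D_t$. Put
$$P_j=(jh)^{-2d}(1+\rho_{jh})^{4-S},\qquad \hat p_j=\hat p_c(jh,\cdot,\cdot)\le CP_j,$$
where $c>0$ may be decreased finitely often. Write $*$ for composition of kernels, and $(f\otimes g)_j=\sum_{i=1}^{j-1}f_i*g_{j-i}$.

If $t=s+\tau$, the identity $\zeta-\Theta_tz=(\zeta-\Theta_\tau w)+\Theta_\tau(w-\Theta_sz)$ gives
$$1+\rho_t(z,\zeta)\le C\max\Big\{\sqrt{s/t}\,(1+\rho_s(z,w)),\ \sqrt{\tau/t}\,(1+\rho_\tau(w,\zeta))\Big\}.$$
Since $S-4\ge4d$, it follows that $\min\{P_i(z,w),P_j(w,\zeta)\}\le CP_{i+j}(z,\zeta)$. Both kernels have bounded integrals in $w$, so $P_i*P_j\le CP_{i+j}$.

Let $\Psi_j=\sqrt{h/j}\,P_j$. Since $\sum_{0<i<j}(i(j-i))^{-1/2}\le4$, we have $(\Psi\otimes\Psi)_j\le ChP_j$, and hence
$$\Psi^{\otimes2r}_j\le \frac{C^rT^{r-1}}{(r-1)!}\,hP_j .$$
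One more convolution handles odd powers. Thus $\sum_{r\ge1}C_0^r\Psi^{\otimes r}\le C\Psi$ for any fixed $C_0$. For nonnegative kernels, iteration gives
$$e\le f+C_0\,e\otimes\Psi\quad\Longrightarrow\quad e\le f+C\,f\otimes\Psi.\tag{12}$$
The same holds for $\Psi_j=\sqrt{h/j}\,\hat p_j$.

### Step 2. The frozen walk

Fix $\zeta$ and $j$, and put $\tau=jh$ and $\sigma_i=\sigma(\Theta_{-ih}\zeta)$. Let $g_j(w,\zeta)$ be the density at $\zeta$ of
$$\Theta_\tau w+\sum_{i=1}^j\Theta_{(i-1)h}\delta_h\sigma_i\vartheta_i .$$
Define
$$L_i(\eta,\eta')=\Big(\eta,\frac{(i-1)\eta+\eta'}j\Big)=B_{i/j}\eta+O(|\vartheta|/j).\tag{13}$$
For $l\in\{j-1,j\}$ with $l\ge1$, let $f_l$ and $\widetilde V_l$ be the density and covariance of $j^{-1/2}\sum_{i\le l}L_i\sigma_i\vartheta_i$. Then
$$g_j(w,\zeta)=\tau^{-2d}f_j(m),\qquad m=\delta_\tau^{-1}(\zeta-\Theta_\tau w).$$
We claim that $\widetilde V_l$ is uniformly bounded and nondegenerate, and that for $|\alpha|\le3$,
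$$\widetilde V_l=V_\tau+O(1/j+h|x'|),\qquad |\partial^\alpha(f_l-\varphi_{\widetilde V_l})(m)|\le Cj^{-1/2}(1+|m|)^{-S}.\tag{14}$$

The first formula is a Riemann sum estimate, by (13). For bounded $j$ the other claims follow from (11), since the $L_i\sigma_i$ have bounded inverses.

For large $j$ we use the classical Fourier argument. The characteristic function of $\vartheta$ satisfies
$$|\hat q(\xi)|\le(1+c|\xi|^2)^{-1}.\tag{15}$$
This follows from Taylor's formula near $0$, from (11) near infinity, and from $|\hat q|<1$ in between. The Gaussian characteristic function $\hat q_0$ with the same covariance also satisfies (15).

Put $\xi_i=j^{-1/2}(L_i\sigma_i)^\top\xi$. For $\xi=(\xi',\xi'')$, the first block of $L_i^\top\xi$ is $\xi'+\frac{i-1}j\xi''$. Hence
$$|\xi_i|^2+|\xi_{i+\lfloor l/2\rfloor}|^2\ge c|\xi|^2/j\qquad(i\le l/2).$$
This proves nondegeneracy. It also bounds each such pair of factors in the products below by $(1+c|\xi|^2/j)^{-1}$.

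Telescope $\prod_i\hat q(\xi_i)-\prod_i\hat q_0(\xi_i)$ into $l$ products, each with one factor $(\hat q-\hat q_0)(\xi_i)$. The $\xi$-derivatives of that factor, of orders $0$ to $S$, are $O(j^{-3/2}(1+|\xi|)^3)$. The derivatives of orders $1$ to $S$ of any other factor are $O((1+|\xi|)/j)$. In Leibniz's formula for each product, $O(j^r)$ terms differentiate exactly $r$ other factors, and at least $j/4$ pairs remain untouched. So all derivatives of the difference, up to order $S$, are bounded by
$$Cj^{-1/2}(1+|\xi|)^{S+3}(1+c|\xi|^2/j)^{-j/4}.$$
The last factor decreases in $j$ and is integrable against $(1+|\xi|)^{S+6}$ for large $j$. Fourier inversion proves (14).

Writing $G_j$ for $G_{jh}$, we conclude that
$$g_j\le CP_j,\qquad |g_j-G_j|\le Cj^{-1/2}P_j+Ch|x'|\hat p_j.\tag{16}$$

### Step 3. One time step

Let $H_j^h=p^h_1*g_{j-1}-g_j$ and $H_j=p_1*G_{j-1}-G_j$, where $g_0=G_0$ is the identity kernel. Telescoping gives
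$$p^h=g+H^h+p^h\otimes H^h,\qquad p=G+H+p\otimes H.\tag{17}$$
We claim that
$$|H^h_j|\le C\frac{\sqrt h}jP_j+C\sqrt{\frac hj}\,\hat p_j,\qquad |H_j^h-H_j|\le\frac Cj\big(\sqrt h\,P_j+h|x'|\hat p_j\big).\tag{18}$$
We evaluate the kernels at $(w,\zeta)$ and use $|\sigma(w)-\sigma_j|\le C\sqrt\tau\,|m|$.

**The case $j=1$.** We have
$$h^{2d}H_1^h=\frac{q(\sigma(w)^{-1}(m-\sqrt h\,\bar b(w)))}{(\det\sigma(w))^2}-\frac{q(\sigma_1^{-1}m)}{(\det\sigma_1)^2}.$$
The mean value theorem and (11) give $|H_1^h|\le C\sqrt hP_1$. Integrating (6), with Theorem 1 and the semigroup property of $\hat p_c$, gives $|H_1|\le C\sqrt h\,\hat p_1$.

**The case $j\ge2$.** Both kernels have the form
$$\tau^{-2d}\,\mathbb E\,[f(m-U)-f(m-U')].$$
For the chain, $f=f_{j-1}$ and
$$U=j^{-1/2}L_j\big(\sqrt h\,\bar b(w)+\sigma(w)\vartheta\big),\qquad U'=j^{-1/2}L_j\sigma_j\vartheta .$$
For the diffusion started at $w$, $f$ is the centred Gaussian density with covariance $\int_0^{1-1/j}B_rA_{r\tau}B_r^\top dr$, and
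$$U=\tau^{-1/2}\int_0^hB_{1-s/\tau}\,dX_s,\qquad U'=\tau^{-1/2}\int_0^hB_{1-s/\tau}\,\sigma(\Theta_{s-\tau}\zeta)\,dW_s .$$
In both cases, with $L^S$ norms,
$$\|U\|+\|U'\|\le Cj^{-1/2},\qquad \|U-U'\|\le C\sqrt h\,(1+|m|).$$
For the diffusion this uses Burkholder's inequality and $\|Z_s-\Theta_sw\|\le C\sqrt h$ for $s\le h$.

The remainder $R(\xi)$ in the second-order expansion of $f(m-\xi)$ at $\xi=0$ satisfies
$$|\nabla R(\xi)|\le C|\xi|^2(1+|\xi|)^{S-3}(1+|m|)^{3-S}.$$
Apply Hölder's inequality to $R(U)-R(U')$. Each kernel then equals
$$\tau^{-2d}\Big[-\langle\nabla f(m),\mu\rangle+\tfrac12\operatorname{tr}(\nabla^2f(m)\,\nu)\Big]+O\Big(\frac{\sqrt h}jP_j\Big),\tag{19}$$
where $\mu=\mathbb E(U-U')$ and $\nu=\mathbb E(UU^\top-U'U'^\top)$. In both cases $|\mu|+|\nu|\le C\sqrt{h/j}\,(1+|m|)$. Moreover, with $\epsilon=(\sqrt h+h|x'|)(1+|m|)/j$,
$$\mu=\sqrt{h/j}\,B_1b(w)+O(\epsilon),\qquad \nu=j^{-1}B_1(a(w)-A_\tau)B_1^\top+O(\epsilon).\tag{20}$$
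For the chain, (20) follows from (13) and $\operatorname{Cov}\eta=I$. For the diffusion, the drift contributes $O(\sqrt h/j)$ to $\nu$. The rest follows from Itô's isometry and
$$B_{1-s/\tau}=B_1+O(1/j),\qquad \mathbb E|Z_s-w|+|A_{\tau-s}-A_\tau|\le Cj\epsilon .$$

By (14), we may replace $f_{j-1}$ by $\varphi_{\widetilde V_{j-1}}$ in (19) within the stated error. This proves the first bound in (18). The two Gaussians that now occur in (19) have covariances differing by $O(1/j+h|x'|)$. Together with (20) and $\sqrt{h/j}\le\sqrt T/j$, this proves the second.

### Step 4. Summation

By (12) and (16)–(18), $p_j^h\le CP_j$. So $e=p^h-p$ satisfies $|e_j|\le CP_j$. Subtracting the identities (17) gives
$$e=(g-G)+(H^h-H)+p\otimes(H^h-H)+e\otimes H^h .$$
Use (16), (18) and $\sum_{i\le N}1/i\le\ell$. Against the polynomial part of the bound on $H^h$, use $|e_j|\le CP_j$. After decreasing $c$, we may also replace $|x'|$ by $C(1+|x|)$ in front of $\hat p_j$. We obtain
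$$|e_j|\le C(j^{-1/2}+\ell\sqrt h)P_j+C\ell h(1+|x|)\hat p_j+C(|e|\otimes\Psi)_j,\qquad \Psi_j=\sqrt{h/j}\,\hat p_j .$$
Apply (12) and take $j=N$. This proves Theorem 2. ∎

## 4. The logarithm is necessary

**Theorem 3.** *Let $d=2$, $T=1$, $S'=4$ and $b=0$. There are a smooth, bounded, Lipschitz, uniformly elliptic $\sigma$ and a $C_c^\infty$ innovation density, satisfying all the assumptions of [KMM, Theorem 4.1], such that for every $c>0$,*
$$\liminf_{N\to\infty}\ \frac1{\ell\sqrt h}\ \sup_{z,\zeta}\frac{|p_N^h-p_N|}{\mathcal W}>0 .$$

The obstruction is the third-order Taylor term, whose detailed estimate is omitted in Appendix C.3 of [KMM]. We use the classical example showing that $\nabla\Delta\Phi$ does not control $\nabla^3\Phi$ in the supremum norm.

### The innovations

Let $\eta\in\mathbb R^2$ have independent centred coordinates with variance one and $C_c^\infty$ densities. Choose them with $\mathbb E\eta_1^3=\beta>0$ and $\mathbb E\eta_2^3=0$. With an independent copy $\tilde\eta$, put
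$$\eta'=\tfrac12(1+\tfrac1n)\eta+\big(\tfrac1{12}(1-n^{-2})\big)^{1/2}\tilde\eta .$$
Then $(\eta,\eta')$ has a $C_c^\infty$ density and the covariance prescribed by (A1) of [KMM]. In this section $q$ denotes the density of $\eta$. Thus
$$\hat q(\xi)=\mathbb Ee^{i\langle\xi,\eta\rangle}=1-|\xi|^2/2-i\beta\xi_1^3/6+O(|\xi|^4).\tag{21}$$

### A coefficient for one large $N$

Put $\varepsilon=\sqrt h$, $J=\lfloor\frac1{20}\log_2N\rfloor$ and $R=2^J\le\varepsilon^{-1/10}$. Take a smooth cutoff $0\le\psi\le1$, equal to $1$ on $\{|x|\le1\}$ and supported in $\{|x|<2\}$. Define
$$\Phi(x)=(x_1^3-3x_1x_2^2)\sum_{k=1}^J\psi(2^{-k}x),\qquad F=\Delta\Phi .$$
The cubic is harmonic, so $F=\sum_{k=1}^J2^kF_0(2^{-k}\cdot)$ for a fixed smooth $F_0$ supported in $\{1\le|x|<2\}$. The summands have disjoint supports. Hence
$$|\nabla F|\le C,\qquad |F|\le CR,\qquad \int|\xi|^2|\hat F|\,d\xi\le C,\qquad \partial_1^3\Phi(0)=6J.\tag{22}$$

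Let $\sigma_N(x)=(1+\varepsilon F(x/\varepsilon))I$ and $\omega=(1+\varepsilon F)^{-2}$. The $\sigma_N$ are uniformly Lipschitz and tend uniformly to $I$. The diffusion $dX=\sigma_N(X)\,dW$ is a time change of Brownian motion, and it leaves its speed measure $\omega(x/\varepsilon)\,dx$ invariant. We compute how far the chain moves this measure.

### The displacement

The rescaled chain $X^h/\varepsilon$ has steps $x\mapsto x+(1+\varepsilon F(x))\eta$. Write its action on densities as $\mathcal Tg=q*g+\mathcal Vg$, where $*$ is now ordinary convolution. Put $\|g\|_*=\|g\|_1+\|g\|_\infty$.

The function $\mathcal Vg$ is supported in a disc of radius $CR$ and is bounded by $C\varepsilon R\|g\|_\infty$. Also, (15) gives $\int|\hat q|^i\le C/i$ for $i\ge2$. Therefore
$$\|\mathcal Vg\|_*\le C\varepsilon R^3\|g\|_\infty,\qquad \sum_{i<N}\|q^{*i}*g_i\|_\infty\le C\ell\max_i\|g_i\|_*.\tag{23}$$

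Let $r=\mathcal T\omega-\omega$ and $\dot q=\partial_s[s^{-2}q(\cdot/s)]_{s=1}$. Taylor's formula gives
$$\|r\|_*\le C\varepsilon R^3,\qquad \|r-\varepsilon r_0\|_*\le C\varepsilon^2R^4,\qquad r_0=\dot q*F+2(F-q*F).$$
The functions $E_j=\mathcal T^j\omega-\omega$ satisfy
$$E_j=\sum_{i<j}q^{*i}*(r+\mathcal VE_{j-1-i}).$$
Since $\varepsilon R^3\ell\to0$, (23) yields $\max_{j\le N}\|E_j\|_\infty\le C\varepsilon R^3\ell$. Substituting this back, and using $\varepsilon^2R^6\ell^2=o(\varepsilon)$, we obtain
$$E_N(0)=\varepsilon\sum_{i<N}q^{*i}*r_0(0)+o(\varepsilon)=\frac\varepsilon{(2\pi)^2}\int(1-\hat q^N)\,\mathcal M\,\hat F\,d\xi+o(\varepsilon),$$
where $\mathcal M=2+\langle\xi,\nabla\hat q\rangle/(1-\hat q)$. By (15) and (21), $\mathcal M$ is bounded and
$$\mathcal M(\xi)=-\frac{i\beta\xi_1^3}{3|\xi|^2}+O(|\xi|^2).$$
The term containing $\hat q^N$ contributes $O(\varepsilon R^3/N)=o(\varepsilon)$. Since $\hat F=-|\xi|^2\hat\Phi$, (22) gives
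$$E_N(0)=\varepsilon\Big(\frac\beta3\,\partial_1^3\Phi(0)+O(1)\Big)=\varepsilon\,(2\beta J+O(1)).$$
The function $E_N$ is continuous. For large $N$ there is therefore a disc $O_N\subset\{|x|\le1\}$ such that
$$\int\omega(x/\varepsilon)\big[\mathbb P_x(X_N^h\in O_N)-\mathbb P_x(X_1\in O_N)\big]dx\ge\beta\varepsilon J\,|O_N|.\tag{24}$$

### One coefficient for all $N$

Restrict the integral in (24) to a disc so large that at most a quarter of the right side is lost. Then set
$$\sigma(x,y)=I+\sum_{N\ge N_0}\psi\Big(\frac{y-y_N}{R'_N}\Big)(\sigma_N(x)-I).$$
Given the radii $R_N'\ge1$, choose the $y_N$ so that the cutoffs have disjoint, locally finite supports. For large $N_0$, this $\sigma$ is smooth, bounded, Lipschitz and uniformly elliptic.

Started at $(x,y_N)$, the chain and the diffusion for $\sigma$ agree with those for $\sigma_N$ until $|Y-y_N|$ reaches $R_N'$. The probability of this by time $1$ tends to $0$ as $R_N'\to\infty$, uniformly for $x$ in the chosen disc. Take $R_N'$ so large that at most another quarter is lost in (24).

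Finally, $\iint\mathcal W((x,y),(x',y'))\,dx\,dy'\le C$, uniformly in $y$ and in $|x'|\le1$, because $S'=4$. Hence
$$\tfrac12\beta\varepsilon J\,|O_N|\le C\,|O_N|\,\sup_{z,\zeta}\frac{|p_N^h-p_N|}{\mathcal W}.$$
Since $\varepsilon J$ is comparable to $\ell\sqrt h$, Theorem 3 follows. ∎
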